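\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The number of equilibria of nearly zero-sum random games}
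\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the Nash equilibria of an $n\times n$ game with standard Gaussian payoffs, in which the two payoffs of a cell have correlation $-1+\lambda/n$. The case $\lambda=0$ is the random zero-sum game. If $\lambda\to0$, we show that the equilibrium remains unique with high probability. If $(\log n)^C\le\lambda=o(n)$, we show that with high probability there are $\exp((\frac12+o(1))\lambda)$ equilibria. This locates the phase transition out of zero-sum behavior up to logarithmic factors, and gives the exact growth rate beyond it. The proof rests on a sharp law for zero-sum games: a random perturbation of size $\sigma$ moves the optimal strategy by a relative amount $(3\sigma^2/4)^{1/3}$. A reflection coupling then carries equilibria from a planted game to a typical one.
\end{abstract}

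\tableofcontents

\section{Introduction}
In 1951, Nash \cite{nash} proved that every two-player game with payoff matrices $A,B\in\R^{n\times n}$ has an equilibrium. This is a pair $(x,y)$ of points of the probability simplex $\Delta_n$ with
\[
x^TAy=\max_{i\in[n]}(Ay)_i,\qquad x^TBy=\max_{j\in[n]}(x^TB)_j .
\]
When $B=-A$, equilibria are the optimal strategies of the minimax theorem. They solve a linear program, and generically there is exactly one. A general game can have exponentially many. How far from zero-sum can a large game be before uniqueness is lost, and how fast do equilibria multiply afterwards?

We study these questions in the standard random model. The pairs $(A_{ij},B_{ij})$ are independent, and each consists of two standard Gaussians with correlation $-\rho$, where
\[
\rho=1-\lambda/n .
\]
We write $N$ for the number of equilibria, mixed ones included.

\paragraph{Main results.} Theorem \ref{th:main} states that, with probability tending to one,
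\[
N=1\quad\text{if }\lambda\to0,\qquad\qquad N=e^{(1/2+o(1))\lambda}\quad\text{if }(\log n)^C\le\lambda=o(n).
\]
The second statement describes the typical game, and not only the mean of $N$. The zero-sum game is thus a critical point, and the critical window has width $1/n$ up to logarithmic factors.

The mechanism is that optimal strategies of zero-sum games are unstable. Take an i.i.d.\ standard Gaussian matrix, and add to each row an independent $\N(0,\sigma^2/n)$ bonus. Theorem \ref{th:23} shows that the optimal column strategy moves from $y$ to $y'$ with
\begin{equation}\label{eq:intro23}
\frac{\|y'-y\|_2}{\|y\|_2}=(1+o(1))\Big(\frac{3\sigma^2}4\Big)^{1/3}\qquad\text{for}\qquad n^{-3/2}\log^3n\ll\sigma\ll1 .
\end{equation}
Because the exponent $2/3$ is less than one, even a very weak feedback from strategies to bonuses is expanding at small scales.

\paragraph{Connection to theoretical computer science.} Zero-sum games are solved in polynomial time, while finding an equilibrium of a bimatrix game is PPAD-complete \cite{cdt}. The correlated model interpolates between the two classes. Under the name of covariance games it is a standard benchmark, with some of the hardest instances at negative correlation \cite{pns}. Our result shows how early along this interpolation the solution set stops resembling that of a linear program. It does not by itself imply computational hardness.

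\paragraph{Relation to statistical physics.} Berg and Weigt \cite{bw} and Berg \cite{berg} studied this model by annealed and replica calculations, and predicted an exponential number of equilibria, at a rate depending on the correlation. In related non-gradient systems, the typical number of equilibria is predicted to lie exponentially below the mean \cite{ros,lldr}. A first moment computation therefore does not settle the question. We prove that near the zero-sum point the two rates agree to first order.

\paragraph{Previous works.} Random zero-sum games were studied by Cover \cite{cover}, Faris and Maier \cite{fm}, and Jonasson \cite{jon}. Our starting point is the paper of Cosson and Massouli\'e \cite{cm}. They proved that the value fluctuates at order $1/n$, and they raised the questions of phase transitions and of the structure of optimal strategies. Zhou \cite{zhou} has since obtained the joint Gaussian limit of the value and the support size, and the limiting profile of the strategies, for symmetric entries of finite variance. These works treat a single, exactly zero-sum game.

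For independent payoffs, McLennan and Berg \cite{mb} obtained $\E N=\exp((0.2816\ldots+o(1))n)$. The distributional results in the literature concern equilibria of small support: pure ones in the correlated model \cite{rs}, and those of support size two for independent payoffs \cite{bvv}. The equilibria counted here use about $n/2$ actions.

We use several known ideas. These are the Kac--Rice formula \cite{aw} and its two-point version (as in \cite{subag}), planting \cite{aco}, and conditioning on the iterates of a Gaussian recursion \cite{bolt}. Our coupling of the planted and original models was suggested by the proof of the spread lemma in \cite{mnsz}. Lemma \ref{lem:slice} is a relative of the estimates for adding one constraint to a perceptron \cite{ns}.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} collects notation and estimates on zero-sum games. Section \ref{sec:main} states the main theorem and proves its upper bounds. Section \ref{sec:23} proves the two-thirds law, and Section \ref{sec:lower} uses it to prove the lower bound. Section \ref{sec:open} lists what remains open.

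\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}
\textit{Generals.} The letters $C,c$ denote positive universal constants, $n$ is large, and $L=\log n$. We write w.h.p.\ for ``with probability tending to one''. Vectors are measured with the \emph{normalized} inner product
\[
\ip ab=\frac1n\sum_ia_ib_i,\qquad |a|^2=\ip aa,\qquad (a\otimes b)z=a\ip bz .
\]
Strategies are rescaled to lie in $\mathcal S=n\Delta_n=\{x\ge0:\ip x\one=1\}$, so that $1\le|x|\le\sqrt n$. We write $1_I$ for an indicator and $\|\cdot\|$ for the operator norm.

\textit{The model.} Let $M,W$ be independent matrices with i.i.d.\ $\N(0,1/n)$ entries. Thus $Me\sim\N(0,I_n)$ when $|e|=1$, and $\P(\|M\|>5)\le e^{-9n/2}$. After rescaling each player's payoffs, the row player maximizes $\ip x{Ay}$ and the column player minimizes $\ip x{My}$, where
\[
A=M+\eps W,\qquad\rho=(1+\eps^2)^{-1/2}.
\]
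We always assume $0<\lambda=o(n)$, so that $\eps^2\sim2\lambda/n$.

\textit{Compressions.} Let $I$ and $J$ be sets of $k$ rows and $k$ columns. We write $\bar M$ for the restriction of the bilinear form $M$ to vectors of sum zero supported on $I$ and on $J$. In orthonormal bases it is a square matrix of order $k-1$. We define $\bar A$ likewise, and put $\dd_k^2=\E(\det\bar M)^2=(k-1)!/n^{k-1}$. For $q\ge1$ let
\[
\D_q(X)=\sup\{|\det(X+E)|:\operatorname{rank}E\le q,\ \|E\|\le5\}.
\]

\begin{lemma}\label{lem:det}
Let $X$ be a random matrix of order $k-1<n$. Suppose that it has a square corner $X^\circ$, of order at least $k-3$, with i.i.d.\ $\N(0,1/n)$ entries. Then
\[
\E[\D_q(X)^4;\|X\|\le12]\le n^{Cq}\dd_k^4,\qquad\P(|\det X^\circ|\le t\dd_k)\le n^C\sqrt t .
\]
\end{lemma}
\begin{proof}
The matrix $X+E$ differs from $X^\circ$, padded with zeros, by a matrix of rank at most $q+4$ and of bounded norm. Expand the determinant in this difference. It is bounded by $C^q$ times a sum of $n^{Cq}$ absolute minors of $X^\circ$, each of order at least $k-q-5$. A Gaussian minor of order $p$ has modulus $n^{-p/2}\prod_{j\le p}\chi_j$, with independent chi variables. Both bounds now follow from $\E\chi_j^4=j(j+2)$ and $\E\chi_j^{-1/2}\le j^{-1/4}(1+C/j)$.
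\end{proof}

\subsection{Preliminaries on random games}
The game is almost surely nondegenerate. The supports $I,J$ of an equilibrium then have a common size $k$ and determine it, so $N\le4^n$. In our notation, Shapley's index theorem \cite{shapley} reads
\begin{equation}\label{eq:index}
\sum_{\text{equilibria}}\sign(\det\bar A\,\det\bar M)=1 .
\end{equation}

We will use the zero-sum game with \emph{fields} $f,b\in\R^n$, whose payoff is $\ip x{My}+\ip xf-\ip by$. Its solutions are given by
\begin{equation}\label{eq:kkt}
\begin{gathered}
My+f+r=u\one,\qquad-M^Tx+b+s=v\one,\\
x,y\in\mathcal S,\qquad r,s\ge0,\qquad x_ir_i=y_js_j=0 .
\end{gathered}
\end{equation}
Unless we say otherwise, $b=0$. Then $f$ is the right-hand side of a linear program whose dual polyhedron is almost surely nondegenerate. So $y=y(f)$ is unique for every $f$, and it is continuous and piecewise affine, with derivative $-\bar M^{-1}$ on the piece with supports $I,J$.

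\begin{lemma}\label{lem:apriori}
For $0<\eta\le1$ there is an event $\mathcal B_\eta$ depending on $M$, of probability at least $1-Ce^{-c\eta^2n}$, on which $\|M\|\le5$ and the following holds for all $f$. We have $v\ge-\eta$ and $|y|\le30+4\|f\|_\infty$. If $|f|\le1/100$, then $|x|,|y|\le30$ and $|u|,|v|\le\eta+60|f|$.
\end{lemma}
\begin{proof}
Let $U$ be the value for $f=0$. By \cite[Theorem 3.1]{cm}, $\P(|U|>\eta)\le Ce^{-c\eta^2n}$.

Let $T=\{y\ge0:|y|=1,\ \ip y\one\le1/30\}$. We apply Gordon's inequality \cite{gordon}, in the form of \cite[Theorem 3.3]{cm}, to $T$ and the set of nonnegative unit vectors. With $g,g'$ independent standard Gaussian vectors, it gives
\[
\P\Big(\min_{y\in T}|(My)^+|\le\tfrac12\Big)\le2\,\P\Big(|g^+|-\max_{y\in T}\ip{g'}y\le\tfrac12\Big)\le Ce^{-cn}.
\]
The last step uses $\ip{g'}y\le\frac1{10}+|(g'-3\one)^+|$ and Gaussian concentration. The same bound holds for $-M^T$. Outside these events, \eqref{eq:kkt} yields
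\[
|y|\le\max(30,\,2u^++2|f|),\qquad|x|\le\max(30,\,2v^+).
\]
We always have $v\ge-U$ and $u\le U+\|f\|_\infty$, which proves the first two claims. The optimal row strategy for $f=0$ has norm at most $30$, so $u\ge U-30|f|$. Since $u+v=\ip xf$, we get $v\le\eta+(30+|x|)|f|$. For $|f|\le1/100$ this forces $|x|\le30$, and the remaining claims follow.
\end{proof}

\subsection{A Gaussian representation of optimal strategies}
We need to compare two solutions whose supports may differ in only polylogarithmically many places. The following change of variables works at that resolution.

Fix $m\in\{1,2\}$, a number $0<\tau\le n^{-10}$, and fields $(f_j,b_j)_{j\le m}$. Let $Z,Z'$ be independent standard Gaussian $n\times m$ matrices, and solve \eqref{eq:kkt} with the fields $(f_j+\tau Z_j,\,b_j+\tau Z_j')$. Collect the strategies in $n\times m$ matrices, with Gram--Schmidt decompositions $X=\hat XD_x$ and $Y=\hat YD_y$. Put
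\[
P=MY+\tau Z,\qquad P'=-M^TX+\tau Z',\qquad\Theta=\tfrac1n\hat X^TPD_y^{-1}.
\]
The columns of $P$ and $P'$ are $u_j\one-r_j-f_j$ and $v_j\one-s_j-b_j$, so these matrices are functions of the solutions. Let $a,a'$ be the upper triangular matrices with positive diagonals such that $a'^T-a=\Theta$ and $a_{jj}a'_{jj}=k_j/n$. Define
\begin{equation}\label{eq:G}
G=PD_y^{-1}+\hat Xa,\qquad G'=P'D_x^{-1}+\hat Ya' .
\end{equation}
Let $\Omega$ be the event that all columns of $Z,Z',M\hat Y,M^T\hat X$ have norm at most $6$, and that the diagonal entries of $D_x,D_y$ are at least $\sqrt\tau$. On $\Omega$,
\begin{equation}\label{eq:frames}
\tfrac1n\hat X^TG=a'^T,\qquad\tfrac1n\hat Y^TG'=a^T+O(\tau^{1/3}).
\end{equation}
Finally, let $\Q$ be the measure with density $1_\Omega\prod_j(\dd_{k_j}/\det\bar M_j)^2$ with respect to $\P$.

\begin{lemma}\label{lem:rep}
\begin{enumerate}[label=(\alph*)]
\item Under $\Q$, given the solutions, the restriction of $M$ to $X^\perp\times Y^\perp$ has i.i.d.\ $\N(0,1/n)$ entries.
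\item The pair $(G,G')$ is entrywise within $\tau$ of a pair whose law has density at most $\tau^{-C}$ with respect to the standard Gaussian law. This holds under $\Q$, and under $\P$ restricted to $\Omega\cap\{\|M\|\le6\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $M$ and the supports, \eqref{eq:kkt} expresses the fields as an affine function of the solution, with Jacobian $k(\det\bar M)^2$. Hence, under $\Q$, the matrix $M$ and the solutions have joint density
\[
1_\Omega\,p(M)\,p_\tau(P-MY)\,p_\tau(P'+M^TX)\prod_jk_j\dd_{k_j}^2 ,
\]
where $p$ and $p_\tau$ are the densities of $M$ and $\tau Z$. Apart from $p(M)$, this depends on $M$ only through $MY$ and $M^TX$. That proves (a).

Integrating out $M$ leaves the Gaussian density of $(P,P')$ for fixed $X,Y$. Write $\hat P=PD_y^{-1}$ and $\hat P'=P'D_x^{-1}$. The part of $\hat P$ orthogonal to $X$, the part of $\hat P'$ orthogonal to $Y$, and $\sqrt n\,\Theta$ are independent, with covariance $I+O(n\tau)$. The remaining block $\frac1n\hat Y^T\hat P'$ has conditional density at most $\tau^{-C}$, and equals $-\Theta^T+O(\tau^{1/3})$ on $\Omega$. So the density of $(P,P')$ is at most
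\[
\tau^{-C}(\det D_x\det D_y)^{-n}(2\pi)^{-mn}\exp\Big(-\frac n2\big(|\hat P|^2+|\hat P'|^2-\|\Theta\|_F^2\big)\Big),
\]
where squared norms are summed over columns. Since $a,a'$ are triangular, $\|\Theta\|_F^2=\|a\|_F^2+\|a'\|_F^2-2\sum_jk_j/n$. Expanding \eqref{eq:G} therefore gives
\[
|G|^2+|G'|^2=|\hat P|^2+|\hat P'|^2-\|\Theta\|_F^2+2\sum_jk_j/n+O(\tau^{1/3}).
\]
With $\gamma$ the standard Gaussian density, the $\Q$-density of the solutions is thus at most
\begin{equation}\label{eq:dens}
\tau^{-C}(\det D_x\det D_y)^{-n}\gamma(G)\gamma(G')\prod_jk_j\dd_{k_j}^2e^{k_j}.
\end{equation}

We have $G=(P+X\alpha)D_y^{-1}$ and $G'=(P'+Y\beta)D_x^{-1}$, where $\alpha=D_x^{-1}aD_y$ and $\beta=D_y^{-1}a'D_x$ are upper triangular and $\alpha_{jj}\beta_{jj}=k_j/n$. In these two formulas, round the entries of $\alpha,\beta,D_x,D_y$ to multiples of $\tau^{10}$. There are at most $\tau^{-C}$ outcomes. Rounding moves the entries of $G,G'$ by less than $\tau$, and changes \eqref{eq:dens} by a bounded factor.

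Fix one outcome. The map $(x_j,r_j,u_j)\mapsto\alpha_{jj}x_j-r_j+u_j\one$ is injective across all supports, because it is inverted by Euclidean projection on $\alpha_{jj}\mathcal S$. Its Jacobian is $\sqrt{k_j}\,\alpha_{jj}^{k_j-1}$. By triangularity, the map from the solutions to the rounded pair is injective. Up to a bounded factor, its Jacobian is $(\det D_x\det D_y)^{-n}\prod_jk_j(k_j/n)^{k_j-1}$. Divide \eqref{eq:dens} by it, and use
\[
\dd_k^2\,e^k(n/k)^{k-1}=k!\,e^k/k^k\le e\sqrt k .
\]
This proves (b) under $\Q$. To pass to $\P$, we bound the conditional expectation of $\prod_j(\det\bar M_j/\dd_{k_j})^2$ on $\{\|M\|\le6\}$ by $n^C$, using (a) and Lemma \ref{lem:det}.
\end{proof}

\begin{remark}[One solution, without noise]\label{rem:one}
Take $m=1$, $b=0$ and $\tau=n^{-10}$. Up to a shift of $u,v$ by $O(n^{-9})$, the noisy problem is the noiseless problem for $M'=M+\tau Z\otimes\one-\tau\one\otimes Z'$, and $\bar M'=\bar M$. The density of $M$ is at most twice that of $M'$. Given $M'$ with $\|M'\|\le5$, the event $\Omega\cap\{\|M\|\le6\}$ has probability at least $1/2$. So the upper bounds given by Lemma \ref{lem:rep} apply to the noiseless problem on $\{\|M\|\le5\}$, at the cost of a factor $4$. The rounded vectors $g,g'$ have density at most $n^C$ with respect to the Gaussian law, and they satisfy
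\begin{equation}\label{eq:one}
\alpha x-r=t_yg+f-u\one,\qquad\beta y-s=t_xg'-v\one .
\end{equation}
Here $t_x,t_y$ are the rounded values of $|x|,|y|$. The parameters $\alpha,\beta,t_x,t_y$ take at most $n^C$ values, all in $[n^{-C},n^C]$.
\end{remark}

\begin{lemma}\label{lem:margin}
Fix $f$ and $K\ge1$. On $\{\|M\|\le5\}$, outside an event of probability $n^Ce^{-K}$, all positive coordinates of $x,y,r,s$ are at least $e^{-K}$, and $\|\bar M^{-1}\|\le e^K$.
\end{lemma}
\begin{proof}
In \eqref{eq:one}, fix the parameters and all coordinates of $g$ except $g_i$. Then $\alpha x_i-r_i$ increases with $g_i$, with slope at least $t_y/2$ as long as $x_i<n$. So $0<x_i+r_i<e^{-K}$ confines $g_i$ to an interval of length $n^Ce^{-K}$. The same argument applies to $y,s$. Finally, $\|\bar M^{-1}\|\le\D_1(\bar M)/|\det\bar M|$. The second moment of this ratio is at most $C\,\Q[\D_1(\bar M)^2/\dd_k^2;\|M\|\le6]\le n^C$.
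\end{proof}

\section{Equilibria of nearly zero-sum games}\label{sec:main}
\subsection{Main result and implications}
\begin{theorem}\label{th:main}
Let $N$ be the number of Nash equilibria of the $n\times n$ Gaussian game with correlation $-1+\lambda/n$, where $\lambda=\lambda_n>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is bounded, then $\E N\le e^{\lambda/2}+o(1)$. In particular, $\P(N=1)\to1$ if $\lambda\to0$.
\item There is a universal constant $C$ such that, if $(\log n)^C\le\lambda=o(n)$, then
\[
\frac{\log N}\lambda\to\frac12\quad\text{in probability},\qquad\text{and}\qquad\frac{\log\E N}\lambda\to\frac12 .
\]
\end{enumerate}
\end{theorem}
We record two consequences.
\begin{enumerate}[label=\roman*.]
\item Perturb one player's payoffs in a Gaussian zero-sum game by independent Gaussian noise of relative size $\eps\to0$. Uniqueness survives if $\eps\ll n^{-1/2}$. As soon as $\eps\ge n^{-1/2}(\log n)^C$, there are $\exp((\frac14+o(1))n\eps^2)$ equilibria.
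\item Let $\eta>0$. For every \emph{fixed} $\rho<1$ close enough to $1$ and all large $n$, with probability at least $1-\eta$,
\[
e^{(1/2-\eta)(1-\rho)n}\le N\le e^{(1/2+\eta)(1-\rho)n}.
\]
Otherwise a diagonal sequence with $\rho\to1$ slowly would contradict (b).
\end{enumerate}

\subsection{An approach via a fixed point equation}
Let $\phi(h)=y(\eps h)$. This map depends only on $M$. Since $Ay=My+\eps Wy$, equilibria correspond, through $y=\phi(h)$, to the solutions of
\[
h=W\phi(h).
\]
We also call such an $h$ an equilibrium, and attach to it the variables of \eqref{eq:kkt} with $f=\eps h$. The Jacobian of this equation is
\[
\J(h)=\det(I-W\,\mathrm D\phi(h))=\det\bar A/\det\bar M .
\]
Let $\gamma_{t^2}$ be the density of $\N(0,t^2I_n)$. The Kac--Rice formula \cite{aw}, applied on each affine piece of $\phi$, gives for every $\Psi\ge0$
\begin{equation}\label{eq:kr}
\E\Big[\sum_{h=W\phi(h)}\frac{\Psi}{|\J(h)|}\,\Big|\,M\Big]=\int\gamma_{|\phi(h)|^2}(h)\,\E[\Psi\mid M,\,W\phi(h)=h]\,dh .
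\end{equation}
Informally, the weights $1/|\J|$ have total mass of order one on average, while $|\J|\approx\rho^{-k}\approx e^{\lambda/2}$. This explains the count. The difficulty, addressed in Section \ref{sec:lower}, is that the mass could be carried by rare games.

Call an equilibrium \emph{$\eta$-typical} if $|x|,|y|\le30$ and $|u|,|v|,|k/n-\frac12|\le\eta$. Call it \emph{$K$-regular} if all positive coordinates of $x,y,r,s$ are at least $e^{-K}$, if $\|\bar A^{-1}\|\le e^K$, and if $|\J|\ge\rho^{-k}e^{-4K}$. Put $\J_q=\D_q(\bar M)/|\det\bar M|$, and define a measure $\nu$ by
\[
\nu(\Psi)=\E\Big[\sum_{h=W\phi(h)}\frac\Psi{|\J(h)|};\ \|M\|\le5,\ \|W\|\le5\Big].
\]

\begin{proposition}\label{prop:nu}
Let $0<\eta\le1$ and $K,q\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\nu(\J^2)\le n^C\rho^{-2n}$, \ $\nu(|\J|;k\le k_0)\le n^C\rho^{-k_0}$, \ and \ $\nu(\J_q^2)\le n^{Cq}$.
\item $\nu(k\ge(\frac12+\eta)n)\le n^Ce^{-c\eta^2n}$.
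\item If $\eta\ge C\eps$, then $\nu(|y|\le30,\text{ not $\eta$-typical})\le n^Ce^{-c\eta^2n}$.
\item If $\eps\ge1/n$, then $\nu(\text{not $K$-regular})\le n^Ce^{-cK}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In \eqref{eq:kr}, round $|\phi(h)|$ up to a power $t$ of $1+1/n$. This costs a bounded factor in the density. Hence
\begin{equation}\label{eq:grid}
\nu(\Psi)\le n^C\sup_t\E_t\big[\Psi;\ t/2\le|y|\le t,\ \|M\|\le5,\ \|W\|\le5\big].
\end{equation}
Under $\E_t$, the vector $h\sim\N(0,t^2I_n)$ is independent of $M$, and $W$ is conditioned on $Wy=h$. We condition on $h$ and use Remark \ref{rem:one}. The measure $\Q$ has mass at most $n^C$. Under it, both $\bar M$ and $\rho\bar A$ have a Gaussian corner, on $\{\one,x\}^\perp\times\{\one,y\}^\perp$.

(a) Passing to $\Q$ turns the three integrands into $(\det\bar A)^2/\dd_k^2$, $|\det\bar A\det\bar M|/\dd_k^2$ and $\D_q(\bar M)^2/\dd_k^2$. Apply Lemma \ref{lem:det}.

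(b) By \eqref{eq:one}, $k=\#\{j:t_xg'_j>v\}$. On $\mathcal B_\eta$ we have $v\ge-\eta$, and $|x|\ge1$. Apply Hoeffding's inequality.

(c) Here $t\le60$, so $|f|\le120\eps$ except with probability $e^{-cn}$. Lemma \ref{lem:apriori} on $\mathcal B_{\eta/2}$ bounds $x,u,v$, and then $k$ is bounded on both sides as in (b).

(d) Lemma \ref{lem:margin} handles the coordinates. Since $Ay$ is constant on $I$, the matrix $\bar A$ is obtained from the restriction of $A_{IJ}$ to $\one^\perp\times y^\perp$ by a change of basis with condition number at most $\sqrt n$. Given $M$ and $h$, that restriction is a fixed matrix plus i.i.d.\ $\N(0,\eps^2/n)$ noise. Bounding the distance from each column to the span of the others shows that $\|\bar A^{-1}\|>e^K$ has probability at most $n^Ce^{-K}$.

If $A^\circ$ is the corner of order $k-2$, Cramer's rule gives $|\det\bar A|\ge|\det A^\circ|/\|\bar A^{-1}\|$. By Lemma \ref{lem:det} and Cauchy--Schwarz, we have $|\det(\rho A^\circ)|\ge e^{-K}\dd_k$ and $|\det\bar M|\le e^K\dd_k$, except with probability $n^Ce^{-cK}$. The bound on $|\J|$ follows.
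\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{th:main}}\label{sec:upper}
Since $N\le4^n$, the events $\|M\|>5$ and $\|W\|>5$ contribute $o(1)$ to $\E N$.

\textit{Part (b).} Take $\eta=(\lambda/n)^{1/4}$. By Proposition \ref{prop:nu} and Cauchy--Schwarz, the expected number of equilibria with $k\ge(\frac12+\eta)n$ is at most $n^C\rho^{-n}e^{-c\sqrt{\lambda n}}+o(1)=o(1)$. The others contribute at most $n^C\rho^{-(1/2+\eta)n}$. So $\E N\le e^{(1/2+o(1))\lambda}$, and Markov's inequality gives the same bound for $N$ w.h.p.

\textit{Part (a).} Take $\eta=n^{-1/4}$. In \eqref{eq:grid}, outside an event of probability $e^{-cL^2}$, the event $\mathcal B_1$ holds and $\|f\|_\infty\le\eps tL\le2\eps L|y|$. Since $\eps L\to0$, Lemma \ref{lem:apriori} gives first $|y|\le31$, and then $|y|\le30$. By Proposition \ref{prop:nu}(a,c) and Cauchy--Schwarz, the expected number of equilibria that are not $\eta$-typical is $o(1)$. So by \eqref{eq:index}, the expected signed count of the typical ones is $1+o(1)$.

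For each pair of supports, apply the Kac--Rice formula in the variables $(x,y,u,v)$ to the equations $(Ay)_I=u\one$ and $(M^Tx)_J=-v\one$. The expected count and the expected signed count of typical equilibria are integrals, against one positive measure, of the conditional expectations of
\[
|\det(\rho\bar A)\det\bar M|\qquad\text{and}\qquad\det(\rho\bar A)\det\bar M .
\]
It suffices to compare these two at each typical point.

Parametrize vectors of sum zero as $\xi-\ip\xi\one x$ with $\xi\in\R^I\cap x^\perp$, and as $\zeta-\ip\zeta\one y$ with $\zeta\in\R^J\cap y^\perp$. This multiplies the product of determinants by a positive constant. The two bilinear forms become
\[
\ip\xi{A\zeta}-\ip\xi\one\ip{A^Tx}\zeta\qquad\text{and}\qquad\ip\xi{M\zeta}-\ip\xi{My}\ip\zeta\one .
\]
Call the first terms $\tilde A$ and $\tilde M$. They are independent of the conditioning and of the rank one terms. The rank one terms have conditional $L^2$ norm $O(|u|+|v|+\eps)=o(1)$, so they change $\det(\rho\tilde A)$ and $\det\tilde M$ by $o(\dd_{k-1})=o(\dd_k)$ in $L^2$. Moreover,
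\[
\E[\det(\rho\tilde A)\det\tilde M]=\rho^{k-1}\dd_k^2,\qquad\E|\det(\rho\tilde A)\det\tilde M|\le\dd_k^2 .
\]
Since $\rho^{k-1}=e^{-\lambda/2}+o(1)$, we obtain $\E N\le e^{\lambda/2}+o(1)$. As $N\ge1$, uniqueness follows when $\lambda\to0$. \qed

\section{Sensitivity of optimal strategies}\label{sec:23}
\subsection{The two-thirds law}
Let $(f_i,f_i')$ be i.i.d.\ centered Gaussian pairs, independent of $M$, and let $\sigma^2=\Var(f_i'-f_i)$. Primes refer to the solution of \eqref{eq:kkt} with field $f'$. Put $c_*=\sqrt\pi\,(3/4)^{1/3}$.

\begin{theorem}\label{th:23}
There are universal constants $C_*,C_0,C$ with the following property. Let $0<\eta\le1/2$ and $\theta\ge1$, and suppose that
\[
\sigma^{2/3}\le\delta\le\eta^{C_*},\qquad\Var f_i\le\delta/\eta^3,\qquad L^2\le K\le\eta^{C_*}n\delta .
\]
Then the following hold with probability at least $1-e^{-K}$.
\begin{enumerate}[label=(\roman*)]
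\item $\big|\,|y'-y|-c_*\sigma^{2/3}\big|\le\eta\delta$.
\item $\#(I\triangle I')+\#(J\triangle J')\le Cn\delta$.
\item Let $I_-=\{i:x_i>C_0\delta\theta\}$ and $J_+=\{j:s_j\le C_0\delta\theta\}$. Then $\#J_+-\#I_-\le Cn\delta\theta$, and
\[
|r'1_{I_-}|+|y'1_{J_+^c}|\le e^{-\theta^2}+\sqrt{K/n}.
\]
The left-hand side is zero if $\theta^2\ge K$.
\end{enumerate}
\end{theorem}
Step 1 of the proof shows that $|y|$ is close to $\sqrt\pi$. Taking $f=0$, $\delta=\sigma^{2/3}$, $K=L^2$ and $\eta\to0$ slowly therefore gives \eqref{eq:intro23}.

\subsection{Proof of Theorem \ref{th:23}}
In this proof only, $o(1)$ denotes a quantity bounded by $C\eta^{cC_*}$, where $c,C$ do not depend on $C_*$. We take $C_*$ large, so that $o(1)$ absorbs any fixed power of $1/\eta$. Differences are written $\dot x=x'-x$, and so on. We work on $\mathcal B_{\sqrt\delta}$.

Lemma \ref{lem:rep} will be used with $\tau=e^{-100K}$. It lets us treat $G,G'$ as standard Gaussian and independent of the fields, provided that we only discard Gaussian events of probability $e^{-C'K}$, with $C'$ a large constant. These events concern sums of i.i.d.\ terms that depend on boundedly many real parameters. We control them by Bernstein's inequality, uniformly in the parameters, through a union bound over a grid of mesh $\tau^3$. Rounding alters indicator functions at $O(K)$ coordinates at most, which is negligible in each use.

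\textit{Step 1: one solution.} By Lemma \ref{lem:apriori}, $|x|,|y|\le30$ and $u,v=o(1)$. By \eqref{eq:one},
\[
x=\omega^+/\alpha,\qquad r=\omega^-,\qquad\text{where}\quad\omega=|y|g+f-u\one .
\]
The constraint $\ip x\one=1$ gives $\alpha=|y|/\sqrt{2\pi}+o(1)$, and hence $|x|=\sqrt\pi+o(1)$. The same argument applies to the columns. So
\begin{equation}\label{eq:profile}
|x|,|y|=\sqrt\pi+o(1),\qquad\alpha,\beta=2^{-1/2}+o(1),\qquad k/n=\tfrac12+o(1).
\end{equation}
For fixed parameters, the density of $\omega_i$ near zero is $(1+o(1))/(\sqrt2\,\pi)$. For each $t\ge\delta$, at most $Cnt$ of the numbers $x_i+r_i$ and $y_j+s_j$ are below $t$. All of this also holds for the second solution.

Subtract the two systems \eqref{eq:kkt} and pair the result with $\dot x,\dot y$. The matrix $M$ cancels, and
\begin{equation}\label{eq:energy}
\ip{\dot x}{\dot f}+\ip{\dot y}{\dot b}=\ip x{r'}+\ip{x'}r+\ip y{s'}+\ip{y'}s .
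\end{equation}
The left-hand side is $O(\delta^{3/2})$. Call an element of $I\triangle I'$ or $J\triangle J'$ a \emph{flip}. All but $Cn\sqrt\delta$ flips contribute at least $\delta/n$ each to the right-hand side. So there are $O(n\sqrt\delta)$ flips.

\textit{Step 2: both solutions together.} Add to $f'$ and to $b'=0$ independent Gaussian vectors with entries of standard deviation $\tau_0=e^{-10K}$. We now have $\dot f=\sigma_1\zeta$ and $\dot b=\tau_0\zeta'$, where $\sigma_1^2=\sigma^2+\tau_0^2$ and $\zeta,\zeta'$ are standard Gaussian. Then add the noise of Lemma \ref{lem:rep} with $m=2$. By Lemma \ref{lem:margin} with parameter $2K$, these changes preserve the supports and move the solutions by at most $e^{-6K}$.

Let $\delta_x,\delta_y$ be the second diagonal entries of $D_x,D_y$. Since $\dot x$ and $\dot y$ have sum zero,
\begin{equation}\label{eq:gs}
\dot x=\delta_x(\hat x_2-\ip{\hat x_2}\one x),\qquad\dot y=\delta_y(\hat y_2-\ip{\hat y_2}\one y).
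\end{equation}
If $\delta_y<\sqrt\tau$, then two coordinates of $My+f'$ are within $e^{-40K}$ of each other, because $k'\ge2$. The noise of size $\tau_0$ is independent of $My$, so this has probability at most $e^{-20K}$. The same holds for $\delta_x$. We may therefore work on $\Omega$ and apply Lemma \ref{lem:rep}. Let $g_1,g_2$ be the columns of $G$. Step 1 holds with $g=g_1$.

The vector $\hat x_2$ is supported on $I\cup I'$. By \eqref{eq:frames} and the bound on flips,
\[
a'_{22}=\ip{\hat x_2}{g_2}\le|g_21_{I\cup I'}|=2^{-1/2}+o(1).
\]
The same bound holds for $a_{22}$. But $a_{22}a'_{22}=k'/n=\frac12+o(1)$, so both bounds are equalities up to $o(1)$. Hence $\hat x_2=\sqrt2\,g_21_I+o(1)$ in norm. It follows that $\ip{\hat x_2}\one=o(1)$ and $a'_{12}=\ip{\hat x_2}{g_1}=o(1)$. Symmetrically, $\ip{\hat y_2}\one=o(1)$ and $a_{12}=o(1)$. In particular $|\dot y|=(1+o(1))\delta_y$.

By \eqref{eq:gs}, the second column of \eqref{eq:G} reads
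\begin{equation}\label{eq:second}
a_{22}\frac{\dot x}{\delta_x}-\frac{\dot r}{\delta_y}=\chi,\qquad\chi=g_2+\kappa\zeta+c_1x+c_2(r+f)+c_3\one,\qquad\kappa=\frac{\sigma_1}{\delta_y},
\end{equation}
with scalars $c_1,c_2=o(1)$ and $c_3$. On $I\cap I'$ the left-hand side is $g_2+o(1)$ in norm, and the Gram matrix of $\zeta,\one$ is $\frac12I_2+o(1)$. Therefore $\kappa,c_3=o(1)$ as well. The symmetric equation holds for the columns, with $\kappa'=\tau_0/\delta_x$.

\textit{Step 3: counting flips.} Complementarity and \eqref{eq:second} determine $x_i',r_i'$ coordinate by coordinate. Row $i$ leaves the support when $0<a_{22}x_i/\delta_x<\chi_i^-$, and enters it when $0<r_i/\delta_y<\chi_i^+$. Note that $a_{22}x_i=(1+o(1))\omega_i^+$ by \eqref{eq:profile}.

For fixed parameters, these two events have probabilities at least $c\delta_x$ and $c\delta_y$. The bound on flips thus gives $\delta_x,\delta_y=O(\sqrt\delta)$. Put $\bar\delta=\delta_x+\delta_y+\delta$. Using the density of $\omega_i$ at zero, the fractions of rows that leave and enter are
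\begin{equation}\label{eq:flips}
\frac{\delta_x}{2\pi^{3/2}}+o(\bar\delta)\qquad\text{and}\qquad\frac{\delta_y}{2\pi^{3/2}}+o(\bar\delta).
\end{equation}
Here the sampling error is $O(\sqrt{\bar\delta K/n}+K/n)=o(\bar\delta)$. For the columns, $\delta_x$ and $\delta_y$ are exchanged. Since $\#I'-\#I=\#J'-\#J$, we conclude that
\begin{equation}\label{eq:equal}
\delta_x=\delta_y+o(\bar\delta).
\end{equation}

\textit{Step 4: evaluating both sides of \eqref{eq:energy}.} On $I$ we have $r_i'/\delta_y=(\chi_i^--a_{22}x_i/\delta_x)^+$. Substituting $\omega_i=\delta_xt$, with $g_0\sim\N(0,1)$, we find
\[
\frac{\ip x{r'}}{\delta_x\delta_y}=\frac{\delta_x}{\sqrt2\,\pi}\,\E\int_0^\infty\sqrt2\,t\,(g_0^--t)^+\,dt+o(\bar\delta)=\frac{\delta_x}{3\pi\sqrt{2\pi}}+o(\bar\delta).
\]
The summands have $p$-th moments at most $\bar\delta\,C^pp!$, so the sampling error is the same as in Step 3. By \eqref{eq:equal}, the other three terms on the right of \eqref{eq:energy} have the same value, up to $o(\bar\delta)$.

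On the left, $a_{22}\dot x/\delta_x$ equals $\chi1_I$ except at flips, where the difference is at most $|\chi_i|$. So
\[
a_{22}\ip{\dot x/\delta_x}\zeta=\ip{\chi1_I}\zeta+O(\bar\delta).
\]
Expand $\chi$. The term $\kappa\zeta$ contributes $(\frac12+o(1))\kappa$. The term $g_2$ contributes $O(\sqrt{K/n})$. The terms in $c_1,c_2,c_3$ contribute $o(1)(\sqrt{\Var f_i}+\sqrt{K/n})$, because $\zeta$ is correlated with $\omega$ only through $f$. All terms but the first are thus $o(\sqrt{\bar\delta})$, and so is $O(\bar\delta)$. Therefore
\[
\frac{\ip{\dot x}{\dot f}}{\delta_x\delta_y}=(2^{-1/2}+o(1))\kappa^2+o(\bar\delta).
\]
The same holds for the columns with $\kappa'$. After division by $\delta_x\delta_y$, the noise of size $\tau$ adds only $O(\sqrt\tau)$ to \eqref{eq:energy}. We obtain
\[
\frac{\sigma_1^2}{\delta_y^2}+\frac{\tau_0^2}{\delta_x^2}=\frac4{3\pi^{3/2}}\,\delta_y+o(\delta_y+\delta)=\frac{\delta_y}{c_*^3}+o(\delta_y+\delta).
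\]
If $\delta_y\ge\eta\delta/10$, then $\delta_x=(1+o(1))\delta_y$, the terms in $\tau_0$ are negligible, and $\delta_y=(1+o(1))c_*\sigma^{2/3}$. If $\delta_y<\eta\delta/10$, the same equation gives $\sigma^{2/3}\le\eta\delta/10$. In both cases (i) holds and $\bar\delta=O(\delta)$. Then (ii) follows from \eqref{eq:flips}.

The count in (iii) follows from Step 1. Let $\Upsilon_i=|g_{2,i}|+|\zeta_i|+|f_i|+1$. By \eqref{eq:second}, if $i\in I_-$ and $r_i'>0$, then $\Upsilon_i>cC_0\theta$ and $r_i'\le C\delta\Upsilon_i$. For $C_0$ large, Gaussian concentration bounds the norm of $(\Upsilon-cC_0\theta\one/2)^+$ by $e^{-\theta^2}+C\sqrt{K/n}$. If $\theta^2\ge K$, a union bound shows that no such $i$ exists. The columns are treated in the same way. \qed

\section{Many equilibria in a typical game}\label{sec:lower}
\subsection{A planted model}
We now prove the lower bound in Theorem \ref{th:main}(b). By the two-thirds law, the map $z\mapsto\phi(Wz)$ should send points at distance $D$ to points at distance $R^{1/3}D^{2/3}$, where
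\[
R=c_*^3\eps^2 .
\]
Its orbits and its fixed points should therefore form a cloud with mutual distances $R$. We first reveal a short orbit, which locates the center of the cloud. We then plant an equilibrium by a reflection that fixes the orbit. The planted game has many equilibria, and we show that enough of them survive when the reflection is undone.

\textit{Parameters.} Put
\begin{gather*}
\Lambda=\min(L,\eps^{-c_0}),\qquad q=2\lceil\Lambda^{2C_*+16}\rceil,\qquad\theta=(q\Lambda)^{3/2},\\
K_0=qL^2,\qquad K_1=(qL)^3,\qquad K_2=\lambda/\Lambda^{C_*+3}.
\end{gather*}
Here $c_0>0$ is so small that $\eps\le q^{-10C_*}$. Note that $\Lambda\to\infty$ and $\log(1/\eps)=O(\Lambda)$. We take the constant of Theorem \ref{th:main}(b) so large that $\lambda\ge(qL)^{10C_*}$.

\textit{The orbit.} With independent standard Gaussian vectors $\zeta_t$, let
\[
z_0=0,\qquad h_t=Wz_t,\qquad z_{t+1}=\phi(h_t)+n^{-10}\zeta_t .
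\]
Let $\Pi$ be the projection on $V=\operatorname{span}(z_1,\dots,z_q)$, and $\Pi^\perp=I-\Pi$. Let $\mathcal G$ be the event that
\begin{itemize}
\item $\mathcal B_1$ holds, $\|W\Pi\|\le5$, and $|\zeta_t|\le2$ for all $t<q$;
\item each of $z_1,\dots,z_q$ is at distance at least $n^{-11}$ from the span of the preceding ones;
\item no equilibrium has $y\in V$.
\end{itemize}
This event holds w.h.p. For the last item, a nonzero vector of $V$ almost surely has fewer than $q$ zero coordinates, while Section \ref{sec:upper} shows that w.h.p.\ all equilibria have $k\le0.6n$. On $\mathcal G$ we have $\frac12\le|z_t|\le31$ for $1\le t\le q$.

\textit{The soft directions.} Let $I_-,J_+$ be the sets of Theorem \ref{th:23}(iii) for the field $\eps h_{q-1}$ and for $\delta=\Lambda R$. Consider $M$ as a map $\R^{J_+}\to\R^{I_-}/\R\one$. If $\Lambda=L$, let $V_1$ be its kernel. If $\Lambda<L$, let $V_1$ be the span of its right singular vectors with singular value at most $\eps^{10}$, the kernel included. Put $V_2=\Pi^\perp V_1$.

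Choose a uniformly random set $J_*$ of $q+1$ columns outside $J_+$, and a unit vector $e_0\perp V$ supported on $J_*$. We will see that there are enough such columns w.h.p. Note that $e_0\perp V_2$. Let $\F$ be generated by $M$, by $(z_t,h_t)_{t\le q}$ and by these choices. Then $\mathcal G\in\F$, and given $\F$ the restriction of $W$ to $V^\perp$ has its original Gaussian law.

\textit{Planting.} Work on $\mathcal G$, and let $|\xi|\le5$. By Lemma \ref{lem:apriori}, the continuous map
\[
y\mapsto\phi(W\Pi y+|\Pi^\perp y|\,\xi)
\]
preserves the convex set $\{y\in\mathcal S:|y|\le30\}$. By Brouwer's theorem it has a fixed point. Let $y_*$ be the lexicographically first one. It is not in $V$, since otherwise it would be an equilibrium. For $y\notin V$ write $\psi=\Pi^\perp y/|\Pi^\perp y|$, and let $\psi_*$ correspond to $y_*$.

The \emph{planted law} $\P^*$ is defined as follows. Generate $\F$, draw an independent standard Gaussian vector $\xi$, and then draw $W$ on $V^\perp$ conditionally on $W\psi_*=\xi$. We discard the event of probability $o(1)$ on which $\mathcal G$ fails or $|\xi|>5$. Under $\P^*$, the vector $h_*=W\Pi y_*+|\Pi^\perp y_*|\xi$ is an equilibrium.

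\begin{lemma}[Reflection coupling]\label{lem:reflect}
Let $e\in V^\perp$ be a random unit vector, independent of $W$ given $\F$. Put $\xi=We$, and let $H$ be the reflection that exchanges $e$ and $\psi_*$. Then $(WH,\xi)$ has the planted law, and it is independent of $e$ given $\F$. In particular, $\|W\|\le5$ w.h.p.\ under $\P^*$.
\end{lemma}
\begin{proof}
Given $\F$ and $e$, the vector $\xi$ is standard Gaussian, and $W$ is an independent Gaussian matrix on $(V+\R e)^\perp$. The reflection fixes $V$, sends $\psi_*$ to $e$, and maps $(V+\R\psi_*)^\perp$ isometrically onto $(V+\R e)^\perp$.
\end{proof}

\subsection{Proof structure of the lower bound}
We need two statements, which are proved in the next two subsections.

\begin{proposition}\label{prop:cloud}
Let $d=\lceil C\lambda\Lambda\theta\rceil$. Under $\P^*$, w.h.p., $\dim V_2\le d$ and $y_*$ vanishes on $J_*$. Moreover, w.h.p.\ there is a probability measure $\mu$, on $K_0$-regular equilibria that vanish on $J_*$ and have $|y|\le30$, with the following properties.
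\begin{enumerate}[label=(\roman*)]
\item Every atom of $\mu$ has mass at most $e^{-(1/2-o(1))\lambda}$.
\item On the support of $\mu$, we have $\dist(\psi,V_2)=o(1)$ and $|\ip\psi{\psi_*}|\le\Lambda/q$.
\item We have $\ip\psi{\psi'}=o(1)$ outside a set of pairs of $\mu^{\otimes2}$-measure at most $2e^{-K_2}$.
\item The measure $\mu$ is determined by $\F$, $\xi$ and the restriction of $W$ to $e_0^\perp$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Gaussian slicing]\label{lem:slice}
There is a constant $C_1$ with the following property. Let $0<\tau\le1$. Let $\mu$ be a probability measure on pairs $(p,b)$, where $p$ is a vector of a Euclidean space with $1-\eta\le|p|\le1$, and $b\in[-t,t]$. Suppose that $\mu^{\otimes2}(|\ip p{p'}|>\eta)\le\tau e^{-C_1t^2}$. Then a standard Gaussian vector $g$ of that space satisfies
\[
\mu\big(|\ip gp-b|\le\tau\big)\ge\tau e^{-C_1t^2}
\]
with probability tending to one as $\eta\to0$ and $t\to\infty$, uniformly in the other data.
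\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}(b)]
Given $\F$, let $g$ be an independent standard Gaussian vector of the Euclidean space $V_2$. Put
\[
e=\frac g{2\sqrt d}+\sqrt{1-\frac{|g|^2}{4d}}\;e_0
\]
if $|g|^2\le3d$, which holds w.h.p., and $e=e_0$ otherwise. Let $W^*=WH$ be given by Lemma \ref{lem:reflect}, and let $A^*=M+\eps W^*$. Let $\mu$ be the measure of Proposition \ref{prop:cloud} for $W^*$. Given $\F$, the pair $(\mu,\psi_*)$ is independent of $g$.

Apply Lemma \ref{lem:slice}, taking for $p$ the projection of $\psi$ on $V_2$, and
\[
b=2\sqrt d\,\ip\psi{\psi_*},\qquad t=2\sqrt d\,\Lambda/q,\qquad\tau=e^{-4K_0}.
\]
The hypothesis on pairs holds because $K_0=o(K_2)$ and $t^2\asymp\lambda\Lambda^{9/2}q^{-1/2}=o(K_2)$. On the support of $\mu$ we have $\psi\perp e_0$, so $\ip e\psi=\ip gp/(2\sqrt d)$. Hence, w.h.p., the equilibria of $W^*$ with
\[
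|\ip{e-\psi_*}\psi|\le\tau
\]
have $\mu$-mass at least $e^{-o(\lambda)}$. Call those in the support of $\mu$ \emph{survivors}. By Proposition \ref{prop:cloud}(i), there are at least $e^{(1/2-o(1))\lambda}$ of them.

It remains to turn most survivors into equilibria of $W$. We have $W=W^*-2(W^*\mathsf n)\otimes\mathsf n$, where $\mathsf n=(e-\psi_*)/|e-\psi_*|$. Since $\psi_*\perp e_0$, we have $\ip{\mathsf n}{e_0}\ge1/4$. On the supports of a survivor, the matrix determinant lemma gives
\[
\det\bar A/\det\bar A^*=1-\ip\ell{W^*\mathsf n},
\]
where the vector $\ell$ is determined by $\bar A^*$ and $\mathsf n$.

Condition on $\F,e,\xi$ and on the restriction of $W^*$ to $e_0^\perp$. This fixes the survivors and their vectors $\ell$, while $W^*e_0$ remains standard Gaussian. If $|\ell|\le1/10$ and $\|W^*\|\le5$, the ratio above is at least $1/2$. If $|\ell|>1/10$, it is Gaussian with variance at least $c/n$, so its modulus is below $1/n$ with probability $O(n^{-1/2})$. By Markov's inequality, w.h.p.\ its modulus is at least $1/n$ for half of the survivors. For these, the Sherman--Morrison formula gives $\|\bar A^{-1}\|\le Cne^{2K_0}$.

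Every survivor $(x,y)$ satisfies $|Ay-A^*y|\le C|\ip{\mathsf n}y|\le C\tau$. So we can correct $y$ by a vector of sum zero on $J$, of norm at most $Cne^{2K_0}\tau$, to make $Ay$ constant on $I$. This changes the coordinates of $y$ and $r$ by at most $n^Ce^{-2K_0}<e^{-K_0}$. By regularity, all inequalities are preserved. The conditions on $x$ involve only $M$, which has not changed. We obtain an equilibrium of the original game with the same supports, and distinct survivors have distinct supports. Therefore $N\ge e^{(1/2-o(1))\lambda}$ w.h.p. The lower bound on $\E N$ follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cloud}}
\textit{Step 1: the weights of the planted law.} Given $\F$, let $\mathcal H$ be the range of $\xi\mapsto h_*$. The inverse of this map is the locally Lipschitz function
\[
\Xi(h)=\frac{h-W\Pi\phi(h)}{|\Pi^\perp\phi(h)|}.
\]
By the area formula, $h_*$ has conditional density
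\[
1_{\mathcal H}(h)\,|\J_0(h)|\,\gamma_{|\Pi^\perp\phi(h)|^2}\big(h-W\Pi\phi(h)\big),\qquad\J_0=\det\big(I-(W\Pi+\Xi\otimes\psi)\mathrm D\phi\big).
\]
The Gaussian factor is the conditional density of $W\phi(h)$ at $h$. So the Kac--Rice formula, conditionally on $\F$, gives
\begin{equation}\label{eq:planted}
\E^*\Psi(W,h_*)=\E\sum_{h=W\phi(h)}w(h)\Psi(W,h),\qquad w=1_{\mathcal G}1_{\mathcal H}\,|\J_0/\J| .
\end{equation}
At an equilibrium, $W\Pi+\Xi\otimes\psi$ is $W$ composed with a projection of rank $q+1$. Hence $|\J_0|\le\J_{q+1}$ when $\|W\|\le5$, which we assume from now on.

Let $\mathcal Z=\sum_hw(h)$. By \eqref{eq:planted}, the planted game has density $\mathcal Z$ with respect to the original one. Given the game and $\F$, the equilibrium $h_*$ has law $\mu_0=w/\mathcal Z$. Also $\P^*(\mathcal Z<1/n)\le1/n$, so we may assume $\mathcal Z\ge1/n$.

Call an equilibrium with $w>0$ \emph{light} if it is $K_0$-regular and $1/\Lambda$-typical, and if $\J_{q+1}\le e^{K_0}$. By \eqref{eq:planted}, Proposition \ref{prop:nu} and Cauchy--Schwarz, $h_*$ fails to be light with probability at most $n^{Cq}e^{-cK_0}=o(1)$. A light equilibrium satisfies
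\begin{equation}\label{eq:light}
w\le e^{K_0}/|\J|,\qquad\mu_0(h)\le ne^{5K_0}\rho^k\le e^{-(1/2-o(1))\lambda}.
\end{equation}
Two light equilibria have different supports, so by regularity $|y-y'|\ge e^{-2K_0}$. A volume bound shows that at most $e^{CqK_0}$ of them lie within $e^{-3K_0}$ of a given subspace of dimension $q+1$. By \eqref{eq:light} they have $\mu_0$-mass at most $e^{-\lambda/3}$. We may thus ignore the light $y$ within $e^{-3K_0}$ of $V$, and the light pairs with $y'$ within $e^{-3K_0}$ of $V+\R y$.

\textit{Step 2: reduction to independent fields.} For a remaining pair, let $\Gamma$ be the Gram matrix of $(z_1,\dots,z_q,y,y')$. Its entries are bounded, and $\det\Gamma\ge n^{-22q}e^{-12K_0}$. So $\Gamma\succeq e^{-13K_0}I$. Let $\gamma_\Gamma$ be the density of a matrix with $n$ i.i.d.\ $\N(0,\Gamma)$ rows.

Condition on $M$ and on the $\zeta_t$. Multiply the successive conditional densities of $h_1,\dots,h_q$, and apply the Kac--Rice formula to the pair $(h,h')$. For any event $\mathcal E$ determined by these variables,
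\[
\E\sum_{h\ne h'}\frac{1_{\mathcal E}}{|\J(h)\J(h')|}=\E\int1_{\mathcal E}\,\gamma_\Gamma(h_1,\dots,h_q,h,h')\,dh_1\cdots dh_q\,dh\,dh' ,
\]
where $\mathcal E$ is understood to include the above bounds on $\Gamma$. The matrix $\Gamma$ depends on the point of integration. However, there is a fixed family of $e^{Cq^2K_0}$ matrices that always contains some $\Gamma'$ with $\Gamma\preceq\Gamma'\preceq(1+n^{-2})\Gamma$. For this $\Gamma'$ we have $\gamma_\Gamma\le2\gamma_{\Gamma'}$. Combining this with \eqref{eq:planted}, \eqref{eq:light} and $\mathcal Z\ge1/n$, we get for the remaining light pairs
\begin{equation}\label{eq:decouple}
\E^*\mu_0^{\otimes2}(\mathcal E)\le e^{Cq^3L^2}\max_{\Gamma'}\P_{\Gamma'}\big(\mathcal E,\ \Gamma\preceq\Gamma'\preceq(1+n^{-2})\Gamma\big).
\end{equation}
Under $\P_{\Gamma'}$ the fields have density $\gamma_{\Gamma'}$ and are \emph{independent of $M$}. The same bound holds for a single equilibrium. Since $q^3L^2=o(K_1)$, we may apply Theorem \ref{th:23} with any $K\ge K_1$ to fixed linear combinations of these fields. For the fields $\eps Wz$ and $\eps Wz'$, its parameter is $\sigma=(1+O(n^{-2}))\eps|z-z'|$.

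Let $z,z'$ be two of the points $z_0,\dots,z_q,y,y'$, and let $D=|z-z'|$. We use Theorem \ref{th:23} with
\[
(\eta,K)=(1/q,\,K_1)\qquad\text{or}\qquad(\eta,K)=(1/\Lambda,\,\Lambda K_2).
\]
If $D\ge R/\Lambda^3$, we take $\delta=\sigma^{2/3}$ and obtain
\begin{equation}\label{eq:recursion}
|\phi(Wz)-\phi(Wz')|=(1+O(\eta))R^{1/3}D^{2/3}.
\end{equation}
If $D<R/\Lambda^3$, we take $\delta=R/\Lambda^2$ and obtain that the supports differ in at most $C\lambda/\Lambda^2$ places. In all cases $\eps^2/\Lambda^2\le\delta\le C\eps^{2/3}$ and $\Var f_i\le C\eps^2$, so the hypotheses of the theorem follow from our choice of parameters.

\textit{Step 3: distances.} Take $\eta=1/q$. By \eqref{eq:recursion}, one step of the orbit multiplies $\log(D/R)$ by $2/3$ and adds $O(1/q)$. The distances from $z_0=0$ are of order one, and an equilibrium is a fixed point. So after $q/2$ steps, w.h.p.,
\begin{equation}\label{eq:simplex}
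|z_s-z_t|=R(1+O(1/q)),\qquad|y-z_t|=R(1+O(1/q))\qquad(q/2<s,t\le q,\ s\ne t),
\end{equation}
the second relation holding on a set of $\mu_0$-mass $1-o(1)$.

For two equilibria with $D\ge R/\Lambda^3$, the left-hand side of \eqref{eq:recursion} is $D$ itself, so $D=R(1+O(\eta))$. The number of support pairs within $C\lambda/\Lambda^2$ changes of a given one is at most
\[
\exp\big(C\lambda\Lambda^{-2}\log(\Lambda/\eps)\big)=e^{o(\lambda)}.
\]
By \eqref{eq:light}, the light pairs with such close supports, the diagonal included, have mass at most $e^{-\lambda/3}$. Apply \eqref{eq:decouple} with both choices of $(\eta,K)$, and then Markov's inequality. W.h.p., light pairs satisfy
\begin{align}
|y-y'|&=R(1+O(1/q))&&\text{outside $\mu_0^{\otimes2}$-mass }q^{-2},\label{eq:pair1}\\
|y-y'|&=R(1+O(1/\Lambda))&&\text{outside $\mu_0^{\otimes2}$-mass }e^{-K_2}.\label{eq:pair2}
\end{align}

\textit{Step 4: the cloud lies along $V_1$.} Let $h$ satisfy \eqref{eq:simplex}. Put $h^\circ=h_{q-1}$ and $h^\dagger=h^\circ+\Lambda^{3/2}(h-h^\circ)$, and let $y^\circ,y^\dagger$ be their images under $\phi$. Apply Theorem \ref{th:23} to $(\eps h^\circ,\eps h)$ and to $(\eps h^\circ,\eps h^\dagger)$, with $\delta=\Lambda R$ and $(\eta,K)=(1/q,K_1)$. This is allowed because $R>4\eps^2$. W.h.p.\ for $h=h_*$, we get $|y^\dagger-y^\circ|\le2\Lambda R$ and $\#J_+-\#I_-\le C\lambda\Lambda\theta=o(n)$. Consider
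\[
\tilde y=(y^\dagger-y^\circ)-\Lambda^{3/2}(y-y^\circ).
\]
The fields cancel in the corresponding combination of \eqref{eq:kkt}. So $M\tilde y+r^\dagger-\Lambda^{3/2}r$ is constant on $I_-$.

If $\Lambda=L$, then $\theta^2=K_1$, and Theorem \ref{th:23}(iii) gives $\tilde y\in V_1$. In this case $\dim V_1=\#J_+-\#I_-+1$ almost surely.

If $\Lambda<L$, then $\eps\ge L^{-1/c_0}$. The error in Theorem \ref{th:23}(iii) is then at most $\eps^{50}$, so $\dist(\tilde y,V_1)\le\eps^{30}$. To bound the dimension we use Szarek's estimate \cite{szarek}: the $j$-th smallest singular value of a $p\times p$ matrix with i.i.d.\ $\N(0,1/p)$ entries is below $tj/p$ with probability at most $(Ct)^{j^2}$. Take $j=\lceil\lambda\rceil$, so that $j^2\gg n$, and a union bound over the at most $4^n$ square blocks. W.h.p., at most $\lambda$ nonzero singular values contribute to $V_1$.

In both cases $\dim V_2\le d$, and
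\begin{equation}\label{eq:soft}
\dist(y-z_q,V_1)\le3R/\sqrt\Lambda .
\end{equation}
By Theorem \ref{th:23}(ii), $y$ uses at most $Cn\Lambda R$ columns outside $J_+$. Since $y$ is typical, we also get $\#J_+\le0.6n$. So the support of $y$ meets the random set $J_*$ with probability $O(q\Lambda R)=o(1)$.

\textit{Step 5: centering.} Call a light equilibrium \emph{good} if it satisfies \eqref{eq:simplex} and \eqref{eq:soft} and vanishes on $J_*$. W.h.p.\ the good equilibria have $\mu_0$-mass $1-o(1)$. Let $\bar z\in V$ be the average of the $z_t$ with $q/2<t\le q$. For good $y$, \eqref{eq:simplex} gives
\[
|y-\bar z|^2=\operatorname{avg}_t|y-z_t|^2-\tfrac12\operatorname{avg}_{s,t}|z_s-z_t|^2=\tfrac12R^2(1+O(1/q)).
\]
By \eqref{eq:pair1}, $\ip{y-\bar z}{y'-\bar z}=O(R^2/q)$ for good pairs, outside mass $q^{-2}$. The operator
\[
\Sigma=\int_{\text{good}}(y-\bar z)\otimes(y-\bar z)\,d\mu_0
\]
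therefore has $\|\Sigma\|_F\le CR^2/q$. It follows that $\operatorname{tr}(\Pi\Sigma)\le CR^2/\sqrt q$.

Discard the good $y$ with $|\Pi(y-\bar z)|>Rq^{-1/8}$, which have mass $o(1)$. The others satisfy
\[
|\Pi^\perp y|=(1+o(1))R/\sqrt2,\qquad\psi=\sqrt2\,(y-\bar z)/R+o(1).
\]
For them, \eqref{eq:soft} gives $\dist(\psi,V_2)=o(1)$, and \eqref{eq:pair2} gives $\ip\psi{\psi'}=o(1)$ outside mass $e^{-K_2}$. Moreover, integrating over them,
\[
\iint\ip\psi{\psi'}^2\,d\mu_0\,d\mu_0\le CR^{-4}\|\Pi^\perp\Sigma\Pi^\perp\|_F^2\le C/q^2 .
\]
Recall that $h_*$ has conditional law $\mu_0$. So w.h.p.\ it is one of the remaining equilibria, and those with $|\ip\psi{\psi_*}|>\Lambda/q$ have mass $o(1)$. Discard these too, and let $\mu$ be the normalized restriction of $w$ to what is left.

Properties (i)--(iii) now hold, (i) by \eqref{eq:light}. Given $\F$ and $\xi$, the weight of an equilibrium and all the conditions imposed on it depend on $W$ only through its restriction to $V+\R^J$. This space is orthogonal to $e_0$ when $J\cap J_*=\emptyset$, which proves (iv). \qed

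\subsection{Proof of Lemma \ref{lem:slice}}
We start with a second moment estimate. Let $\mu'$ be $\mu$ conditioned on a set of mass at least $e^{-C_2t^2}$, where the constant $C_2$ is fixed below. Suppose that its points carry targets $b$ with $|b|\le2s$, where $1\le s\le t$. For $\tau'\in\{\tau,1\}$, put
\[
S=\int\frac{1\{|\ip gp-b|\le\tau'\}}{\P(|\ip gp-b|\le\tau')}\,d\mu' .
\]
Then $\E S=1$, and each denominator is at least $\tau'e^{-Cs^2}$. If $|\ip p{p'}|\le\eta$, the joint density of $\ip gp$ and $\ip g{p'}$ on the two windows is at most $e^{C\eta s^2}$ times the product of its marginals. For any other pair, the expected product of the two integrands is at most $e^{Cs^2}/\tau'$. If $C_1$ is large compared with $C_2$, we get
\begin{equation}\label{eq:secondmoment}
\E S^2\le e^{C\eta s^2}+e^{-t^2}.
\end{equation}
On the event $S\ge1/2$, the points with $|\ip gp-b|\le\tau'$ have $\mu'$-mass at least $\tau'e^{-Cs^2}$.

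Suppose that the current targets are bounded by $s>\eta^{-1/4}$. Write $g=(g_1+g_2)/\sqrt2$ with independent standard Gaussian vectors. Apply \eqref{eq:secondmoment} to $g_1$, with targets $\sqrt2\,b$ and $\tau'=1$. By the Paley--Zygmund inequality, $\P(S\ge1/2)\ge e^{-C\eta s^2}/8$. By Gaussian concentration, $g_1$ is within distance $s/4$ of this event with probability at least $1-e^{-cs^2}$. In that case a set of $\mu'$-mass at least $e^{-Cs^2}$ satisfies
\[
|\sqrt2\,b-\ip{g_1}p|\le1+s/4\le s/2 .
\]
Condition $\mu'$ on this set. We are left with the same problem for $g_2$, with the new targets $\sqrt2\,b-\ip{g_1}p$, bounded by $s/2$, and with a wider window.

Start from $s=t$ and repeat until $s\le\eta^{-1/4}$. The values of $s^2$ sum to at most $2t^2$, so the mass retained is at least $e^{-C_2t^2}$ for a universal $C_2$. The failure probabilities sum to $o(1)$. Finally, apply \eqref{eq:secondmoment} with $\tau'=\tau$. Now $\eta s^2\le\sqrt\eta$, so $\E S^2=1+o(1)$, and Chebyshev's inequality gives $S\ge1/2$ with probability $1-o(1)$. \qed

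\section{Open directions and conclusion}\label{sec:open}
\subsection{Open directions}
\paragraph{Inside the critical window.} We prove no nontrivial lower bound on $N$ when $\lambda$ lies between a constant and $(\log n)^C$. We expect that $N$ has a nondegenerate limit law for each fixed $\lambda>0$, and that Theorem \ref{th:main}(b) holds as soon as $\lambda\to\infty$.

\paragraph{Fixed correlation.} Our result gives the typical exponential rate to first order as $\rho\to1$. It does not give the exact rate at a fixed $\rho$, for which \cite{berg} provides a replica calculation.

\paragraph{Algorithms and other distributions.} The proof finds the center of the cloud of equilibria by solving polylogarithmically many linear programs. Can an exact equilibrium be found in polynomial time when $\lambda$ is large? It is also natural to ask whether both theorems extend to non-Gaussian payoffs, for which the reflection coupling is not available.

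\subsection{Conclusion}
A large random game keeps the unique equilibrium of the zero-sum case when its correlation is within $o(1/n)$ of $-1$. A polylogarithmic factor further away, it typically has $e^{(1/2+o(1))\lambda}$ equilibria. The multiplicity is driven by the two-thirds law for the optimal strategies of the zero-sum game.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{aco} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.
\bibitem{aw} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{bvv} I. B\'ar\'any, S. Vempala, and A. Vetta. Nash equilibria in random games. \emph{Random Structures \& Algorithms} 31, 2007.
\bibitem{berg} J. Berg. Statistical mechanics of random two-player games. \emph{Phys. Rev. E} 61, 2000.
\bibitem{bw} J. Berg and M. Weigt. Entropy and typical properties of Nash equilibria in two-player games. \emph{Europhys. Lett.} 48, 1999.
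\bibitem{bolt} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{cdt} X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.
\bibitem{cm} R. Cosson and L. Massouli\'e. The value of random zero-sum games. arXiv:2601.07759, 2026.
\bibitem{cover} T. M. Cover. The probability that a random game is unfair. \emph{Ann. Math. Statist.} 37, 1966.
\bibitem{fm} W. G. Faris and R. S. Maier. The value of a random game: the advantage of rationality. \emph{Complex Systems} 1, 1987.
\bibitem{gordon} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem{jon} J. Jonasson. On the optimal strategy in a random game. \emph{Electron. Commun. Probab.} 9, 2004.
\bibitem{lldr} B. Lacroix-A-Chez-Toine, P. Le Doussal, and V. Ros. Typical number and stability of equilibria in large non-reciprocal complex systems. arXiv:2611.08324, 2026.
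\bibitem{mb} A. McLennan and J. Berg. Asymptotic expected number of Nash equilibria of two-player normal form games. \emph{Games Econom. Behav.} 51, 2005.
\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik. A second moment proof of the spread lemma. Preprint, 2022.
\bibitem{ns} S. Nakajima and N. Sun. Sharp threshold sequence and universality for Ising perceptron models. \emph{SODA}, 2023.
\bibitem{nash} J. Nash. Non-cooperative games. \emph{Ann. of Math.} 54, 1951.
\bibitem{pns} R. Porter, E. Nudelman, and Y. Shoham. Simple search methods for finding a Nash equilibrium. \emph{Games Econom. Behav.} 63, 2008.
\bibitem{rs} Y. Rinott and M. Scarsini. On the number of pure strategy Nash equilibria in random games. \emph{Games Econom. Behav.} 33, 2000.
\bibitem{ros} V. Ros, F. Roy, G. Biroli, G. Bunin, and A. M. Turner. Generalized Lotka--Volterra equations with random, nonreciprocal interactions: the typical number of equilibria. \emph{Phys. Rev. Lett.} 130, 2023.
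\bibitem{shapley} L. S. Shapley. A note on the Lemke--Howson algorithm. \emph{Math. Programming Study} 1, 1974.
\bibitem{subag} E. Subag. The complexity of spherical $p$-spin models: a second moment approach. \emph{Ann. Probab.} 45, 2017.
\bibitem{szarek} S. J. Szarek. Condition numbers of random matrices. \emph{J. Complexity} 7, 1991.
\bibitem{zhou} H. Zhou. Equilibrium fluctuations and exact ties in random matrix games. arXiv:2611.38719, 2026.
\end{thebibliography}

\end{document}
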